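\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Prions with Nonlinear Splitting Rates]
{A Threshold Theorem for the Dynamics of Prions with Nonlinear Splitting Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}

{\footnotesize We study the prion equation with constant elongation
rate, equi-distributed splitting and zero critical length. The
splitting rate is a nondecreasing log-concave function of the length.
This includes every power $x^\alpha$, $\alpha>0$, and exponential
rates, for which the moment equations do not close. Below or at a
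threshold, the disease-free equilibrium is globally asymptotically
stable. Above it there is exactly one disease equilibrium, and it is
asymptotically stable for all values of the parameters. It attracts
every infected state at an exponential rate when polymers are degraded
no faster than monomers. The main tool is a new relative entropy
inequality for the length distribution, valid for an arbitrary
time-dependent monomer level.}

\section{Introduction and Main Results}

In the theory of nucleated polymerization, infectious prions are
chains which grow by attaching monomers and multiply by breaking. The
model goes back to Masel, Jansen and Nowak \cite{MJN99}, and its
continuous form to Greer, Pujo-Menjouet and Webb \cite{GPW06}. It has
the following ingredients.
\begin{itemize}
\item Monomers, of number $V(t)$, are produced at rate $\lambda$ and
degraded at rate $\gamma$.
\item Polymers, of density $u(t,x)$ at length $x$, grow with speed
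$\tau V(t)$ and are degraded at rate $\mu$.
\item A polymer of length $x$ breaks at rate $\beta(x)$, at a uniformly
distributed point.
\end{itemize}
The original model also has a critical length $x_0$ below which
fragments dissolve. We take $x_0=0$, as in the stability results of
\cite{CL09,Ga15}. The equations are then
\begin{equation}\label{pde}
\begin{split}
&\dot V=\lambda-\gamma V-\tau V\int_0^\infty u(t,x)\,dx,\\
&\partial_tu+\tau V\partial_xu+(\mu+\beta(x))u
 =2\int_x^\infty\frac{\beta(y)}{y}u(t,y)\,dy,\\
&V(0)=V_0,\quad u(t,0)=0,\quad u(0,x)=u_0(x),
\end{split}
\end{equation}
with constants $\lambda,\gamma,\tau,\mu>0$. Write
$\la\xi,u\ra=\int_0^\infty\xi u\,dx$. The number $U=\la1,u\ra$ and the
mass $P=\la x,u\ra$ of the polymers formally satisfy
$$\dot U=\la\beta,u\ra-\mu U,\qquad \dot P=\tau VU-\mu P.$$
For linear $\beta$ this gives a closed system for $(U,V,P)$, and the
same is true when $x_0>0$. That system was analyzed in \cite{PPWZ06},
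and Engler, Pr\"uss and Webb \cite{EPW06} deduced the following result.

\begin{theorem}[\cite{EPW06}]
In the model with critical length $x_0>0$, let $\beta(x)=\beta_0x$. If
$\lambda\tau/\gamma\le(\mu+\beta_0x_0)^2/\beta_0$, the disease-free
equilibrium is globally asymptotically stable. Otherwise there is
exactly one disease equilibrium, and it is globally asymptotically
stable among the states with $u_0\neq0$.
\end{theorem}

The question since then has been whether this alternative survives
when the moments do not close. Nonlinear rates are of practical
interest: measurements on amyloid fibrils are fitted by power laws
whose exponent depends on the type of fibril \cite{Be20}. For general
coefficients, solvability is treated in \cite{SW06,LW07} and the linear
eigenvalue problem in \cite{DG10}. Calvez et al.\ \cite{CL09,CL10} use
the dual eigenfunction to study the disease-free state. Calvez, Doumic
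and Gabriel \cite{CDG12} show that the principal eigenvalue need not be
monotone in $V$, so some hypothesis on the coefficients is needed.
Convergence for general coefficients is stated as an open problem in
\cite{Ga12,CDP18}.

The closest result known to us is due to Gabriel \cite{Ga12,Ga15}. He
allows $\beta(x)=\beta_0x^\alpha$ and general self-similar kernels, but
replaces the constant elongation rate by $\tau x$. A dilation then
reduces the problem asymptotically to ordinary differential equations.
He obtains local stability of the disease equilibrium, and global
stability for $\mu\le\gamma$. That reduction does not apply to
\eqref{pde}.

We keep the constant elongation rate and assume
\begin{itemize}
\item[{\bf(H)}] $\beta:\R_+\to\R_+$ is continuous and nondecreasing,
$\log\beta$ is concave on $\{\beta>0\}$, and
$\beta(0)<\mu<\beta(\infty)\le\infty$.
\end{itemize}
The last condition excludes the degenerate cases in which $U$ is
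monotone whatever $V$ does. Subject to it, (H) covers all
nondecreasing concave rates and all multiples of $x^\alpha$,
$(x-a)_+^\alpha$, $x^\alpha/(a+x^\alpha)$, $e^{ax}$ and $e^{ax}-1$,
with $a,\alpha>0$.

Let $X=L_1(\R_+;(1+x)dx)$, with norm $\|\cdot\|$ and positive cone
$X_+$. The phase space is $Z_+=\R_+\times X_+$, so only the number and
the mass of the polymers are required to be finite. Solutions are mild
solutions, as defined in Section 4.1.

\begin{theorem}\label{main}
Assume {\rm(H)}. Then \eqref{pde} has a global solution for every
initial value in $Z_+$. There are a number $\omega_*>0$ and a
probability density $p$, depending only on $\beta$ and $\mu$, such that
the following holds for all solutions.

{\rm(i)} If $\lambda\tau/\gamma\le\omega_*$, the disease-free
equilibrium $(\lambda/\gamma,0)$ is globally asymptotically stable in
$Z_+$. Convergence is exponential if the inequality is strict.

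{\rm(ii)} If $\lambda\tau/\gamma>\omega_*$, then
$\liminf_{t\to\infty}U(t)>0$ whenever $u_0\ne0$, and there is exactly
one disease equilibrium,
$$V_*=\omega_*/\tau,\qquad u_*=\frac{\lambda-\gamma V_*}{\omega_*}\,p.$$
It is asymptotically stable. More precisely, there are $C,\epsilon>0$
such that
$$|V(t)-V_*|+\|u(t)-u_*\|\le C\sqrt d\,e^{-\epsilon t},\quad t\ge0,$$
whenever $d=|V_0-V_*|+\|u_0-u_*\|$ is small enough.

{\rm(iii)} If $\lambda\tau/\gamma>\omega_*$ and $\mu\le\gamma$, then
$(V_*,u_*)$ is globally asymptotically stable in
$Z_+\setminus(\R_+\times\{0\})$, and convergence is exponential.
\end{theorem}

The case $\mu\le\gamma$ is the biological one: in \cite{MJN99}, $\mu$
is estimated to be about two orders of magnitude below $\gamma$. We do
not decide global stability for $\mu>\gamma$, and we do not treat
$x_0>0$. Uniqueness for the initial value problem is neither used nor
claimed; see \cite{LW07} for that question.

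The proof rests on one inequality. Choose units with $\mu=\tau=V_*=1$,
and set
$$g(V)=V-1-\log V,\qquad H(u)=\int_0^\infty u\log\frac{u}{Up}\,dx.$$
We show that, for any positive function $V(t)$, the second equation in
\eqref{pde} implies
\begin{equation}\label{key}
\frac{d}{dt}\big(e^tH(u)\big)\le 2g(V)\,\frac{d}{dt}\big(e^tU\big).
\end{equation}
Thus $H/U$ is asymptotically bounded by an average of past values of
$2g(V)$. On the other hand, $H/U$ exceeds $2g(m)$ by a definite factor,
where $m=P/U$ is the mean length. Finally, for $\mu\le\gamma$ the
monomer equation makes $V$ asymptotically an average of past values of
$m$. Together these facts force $g(V)\to0$. The general relative
entropy inequality of \cite{MMP05} compares two solutions of the same
linear equation. In contrast, \eqref{key} compares solutions with
different growth speeds.

Section 2 constructs $\omega_*$ and $p$ and finds the properties of $p$
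that we need. Section 3 proves the functional inequality behind
\eqref{key}. Section 4 applies it to the evolution, including data of
infinite entropy, and Section 5 completes the proof.

\section{The Linear Autonomous Problem}

\subsection{The Critical Speed}

Set $K\xi(x)=2\int_0^1\xi(\sigma x)\,d\sigma$. For $\omega>0$ consider
the dual stationary equation
\begin{equation}\label{dual}
\omega\phi'+\beta(K\phi-\phi)=\mu\phi,\qquad\phi(0)=1.
\end{equation}
This linear Volterra equation has a unique solution
$\phi\in C^1(\R_+)$, which depends continuously on $(\omega,\mu)$. Put
$\Phi(x)=\int_0^x\phi$ and, as long as $\phi>0$,
\begin{equation}\label{rho}
\ell=\frac{\phi'}{\phi},\qquad
\rho(x)=\frac{\Phi(x)}{\phi(x)}=\int_0^xe^{-\int_z^x\ell}\,dz,\qquad
q=\frac{2\rho}{x}-1.
\end{equation}
Then $q(0)=1$ and
\begin{equation}\label{q}
\omega\ell=\mu-\beta q,\qquad\rho'=1-\rho\ell,\qquad
q'=\frac{1-q}{x}-(1+q)\ell.
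\end{equation}
Since $\ell(0)>0$, we have $0<q<1$ for small $x>0$. While this holds,
$\ell$ is bounded on bounded intervals, so $\phi$ cannot reach zero.
Let $\Omega_j$, $j=0,1$, be the set of $\omega$ for which $q$ first
leaves $(0,1)$ at a finite point, with value $j$. Call all other
$\omega>0$ {\em critical}.

The equation for $q$ can be written in the two forms
$$q'=c_0q+\frac1x-\frac\mu\omega,\qquad
(1-q)'=c_1(1-q)+(1+q)\frac{\mu-\beta}{\omega},$$
with $c_0,c_1$ continuous for $x>0$. By variation of constants, an exit
through $0$ requires $x>\omega/\mu$, and an exit through $1$ requires
$\beta(x)>\mu$. Both exits are therefore transversal. Hence
$\omega\in\Omega_j$ is an open condition on $(\omega,\mu)$.

Small $\omega$ belong to $\Omega_0$. Indeed, fix $a>0$ with
$\beta(a)<\mu$. There is no exit through $1$ in $(0,a]$. If there were
no exit at all in $(0,a]$, then
$\rho(a)\le\omega/(\mu-\beta(a))$, and so $q(a)<0$ for small $\omega$.

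Large $\omega$ belong to $\Omega_1$. To see this, fix $a$ with
$\int_0^az(\mu-\beta(z))dz<0$. For $\omega>\mu a$ there is no exit
through $0$ in $(0,a]$. If there were no exit at all in $(0,a]$, then
$\ell=O(1/\omega)$ and $q=1+O(1/\omega)$ there, so that
$$a-\rho(a)=\frac1\omega\int_0^az(\mu-\beta(z))\,dz+O(\omega^{-2})<0$$
for large $\omega$. This would mean $q(a)>1$.

By connectedness there is a critical $\omega$. For it we have $\ell>0$
everywhere. In fact, $\beta q$ increases strictly wherever $\ell\le0$.
If $\ell$ vanished somewhere, it would decrease strictly from there on,
and $q'\ge-\ell$ would drive $q$ above $1$. Moreover, $q>0$ says that
$\Phi/x^2$ decreases and $\phi<2\Phi/x$. Thus
\begin{equation}\label{phi}
0<\phi'\le(\mu/\omega)\phi,\qquad \phi(0)\le\phi(x)\le C(1+x).
\end{equation}

\subsection{The Stationary Profile}

For critical $\omega$ let $W(x)=\omega^{-1}\int_0^x(\mu+\beta)$ and
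$$p=c\,\Phi e^{-W},\qquad \pi=\frac{c\omega}{2}\,\phi e^{-W},$$
where $c$ makes $p$ a probability density. Using \eqref{dual} we find
\begin{equation}\label{stat}
\omega p'+(\mu+\beta)p=2\pi,\qquad p(0)=0,\qquad
\pi(x)=\int_x^\infty\frac{\beta(y)}yp(y)\,dy.
\end{equation}
So $p$ is a stationary solution for the speed $\omega$. If
$\omega_1,\omega_2$ are both critical, testing the equation for $p_1$
with $\phi_2$ gives $(\omega_1-\omega_2)\la\phi_2',p_1\ra=0$. Hence
there is exactly one critical speed $\omega_*=\omega_*(\mu)$, and
$\Omega_0=(0,\omega_*)$, $\Omega_1=(\omega_*,\infty)$. By the openness
noted above, $\omega_*$ is continuous in $\mu$.

From now on we measure time in units of $1/\mu$, length in units of
$\omega_*/\mu$, $V$ in units of $\omega_*/\tau$ and $U$ in units of
$\mu/\tau$. This preserves (H) and gives
$$\mu=\tau=\omega_*=1.$$
The threshold becomes $\lambda=\gamma$, and the extra hypothesis in
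(iii) becomes $\gamma\ge1$. We also multiply $\phi$ by a constant so
that $\la\phi,p\ra=1$.

Let $\cL\xi=\xi'+\beta(K\xi-\xi)$. Then $\cL\phi=\phi$, $\cL x=1$ and
$\cL1=\beta$. Since $W'(\infty)>2$, \eqref{stat} yields
\begin{equation}\label{weak}
\la\cL\xi,p\ra=\la\xi,p\ra
\end{equation}
for all $\xi\in C^1(\R_+)$ with $|\xi|+|\xi'|\le Ce^{2x}$. In
particular $\la x,p\ra=1$, and $\nu:=\beta p=-x\pi'$ and $\pi$ are
probability densities. They describe the length of a polymer when it
breaks and the length of a fragment, respectively. Note that
$p=2\rho\pi$ and $\ell=1-\beta q$.

\subsection{Log-Concavity}

We claim that $\ell$ is nonincreasing. This is the only step which uses
the log-concavity of $\beta$.

Suppose not. Let $(x_1,x_2)$ be a component of the open set
$\{x:\ell(x)>\min_{[0,x]}\ell\}$, and put $\ell_1=\ell(x_1)>0$. Then
$\ell\ge\ell_1$ on $[0,x_1]$ and $\ell>\ell_1$ on $(x_1,x_2)$. As $\phi$
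grows at most linearly, $x_2$ is finite and $\ell(x_2)=\ell_1$. Since
$\ell\le1$, we also have $\beta(x_1)q(x_1)=1-\ell_1>0$.

Replace $\ell$ by the constant $\ell_1$ on $[x_1,x_2]$, and define
$\hat\rho$ and $\hat q$ by the integral formula in \eqref{rho}. Then
$\hat q>q$ on $(x_1,x_2]$, and
\begin{equation}\label{small}
\hat q(x)-q(x)\le2\int_{x_1}^x(\ell-\ell_1)=o(x-x_1)
\quad\mbox{as }x\downarrow x_1.
\end{equation}

We show that $\hat q$ is log-concave on $[x_1,x_2]$. Put
$$L=\ell_1x,\qquad n=1/\hat q,\qquad j=x(\log n)'.$$
The last equation in \eqref{q} holds for $\hat q$ with $\ell=\ell_1$.
It gives $j=L(n+1)-(n-1)$, and another differentiation gives
$$(n+1)\,x^2(\log n)''=n^2-1-nj(2-j).$$
Now $\hat\rho/x\le(1-e^{-L})/L\le2/(2+L)$. This implies $n\ge1$ and
$j\le n-1$. The right hand side above is clearly nonnegative if
$j\le0$. If $j>0$, it is nonnegative because
$$n-\frac1n\ge\frac{j(2+j)}{1+j}\ge j(2-j).$$

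Consequently $F=\beta\hat q$ is positive and log-concave on
$[x_1,x_2]$. Since $\beta q\le1-\ell_1=F(x_1)$ there, \eqref{small}
shows that $F(x)\le F(x_1)+o(x-x_1)$. Log-concavity now gives
$F(x_2)\le F(x_1)$. But $F(x_2)>\beta(x_2)q(x_2)=F(x_1)$, a
contradiction.

So $\phi$ is log-concave, and since $W$ is convex, so is $\pi$.
Furthermore, \eqref{rho} gives $\rho\ell\le1$. The function
$r=2\rho\ell$ therefore satisfies
\begin{equation}\label{r}
0\le r\le2,\qquad r\pi=(1-\beta q)p,\qquad
\int_0^yr\,dx=2(y-\rho(y))=y(1-q(y)).
\end{equation}

\subsection{Exponential Moments}

If $\xi''>0$, then
$$K\xi(x)-\xi(x)=\xi(0)-\int_0^xz(1-z/x)\xi''(z)\,dz$$
is strictly decreasing. The function $\beta$ is nondecreasing and
nonconstant, with $\la\beta,p\ra=1$. So \eqref{weak} and Chebyshev's
correlation inequality give
$$\la\xi,p\ra<\la\xi'+K\xi-\xi,p\ra.$$
The choice $\xi=x^2$ yields
\begin{equation}\label{var}
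\la(x-1)^2,p\ra<1/2.
\end{equation}
For $s<2$ let $M(s)=\la e^{sx},p\ra$ and
$\bar M(s)=\int_0^1M(\sigma s)d\sigma$. The choice $\xi=e^{sx}$,
$s\ne0$, yields $(2-s)M<2\bar M$. Since
$$\big((2-s)\bar M\big)'=\big((2-s)M-2\bar M\big)/s,$$
the function $(2-s)\bar M$ has its maximum $2$ at $s=0$. Therefore
$M(s)<(1-s/2)^{-2}$ for $s\neq0$.

For $m>0$ set $s=2-2/m$ and $I(m)=sm-\log M(s)$. Then
$$I(m)-2g(m)=-2\log(1-s/2)-\log M(s).$$
This is positive for $m\ne1$. At $m=1$ it has a double zero, with
positive second derivative by \eqref{var}. So its ratio to $g(m)$ is
bounded away from zero on compact sets.

\subsection{Summary}

\begin{theorem}\label{profile}
There is exactly one critical speed $\omega_*(\mu)$, and it is
continuous in $\mu$. In the units chosen above, $\pi$ is log-concave and
\eqref{phi}, \eqref{r}, \eqref{var} hold. For each compact
$J\subset(0,\infty)$ there is $\kappa<1$ such that
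$2g\le\kappa I$ on $J$.
\end{theorem}

\section{The Entropy Inequality}

\subsection{Setting}

Let $h\ge0$ be bounded with bounded support, and let $\la h,p\ra=1$.
We think of $hp$ as the current length distribution. Put
$$A=\la h,\pi\ra,\qquad B=\la h,\nu\ra,\qquad
w(x)=\int_x^\infty\frac{\nu(y)h(y)}{y}\,dy,$$
so that $\int w=B$. For $V>0$ define
$$D(h,V)=V(1+B-2A)+2\int_0^\infty w\log h\,dx
-\int_0^\infty\nu h\log h\,dx.$$
Here $0\log0=0$, and the value $-\infty$ is allowed. In Section 4.2
this quantity will appear as the entropy production per polymer.

\subsection{Splitting Halves the Entropy}

Assume $B>0$, and consider the probability densities
$\hat\nu=\nu h/B$ and $\hat\pi=w/B$. They satisfy
$\hat\nu=-x\hat\pi'$. We prove that
\begin{equation}\label{half}
2\int\hat\pi\log\frac{\hat\pi}{\pi}\le\int\hat\nu\log\frac{\hat\nu}{\nu}.
\end{equation}
For exponential $\pi$ this is a case of the strong data processing
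inequality for sums of independent variables \cite{KN15}. For
log-concave $\pi$ we use monotone transport, in the manner of
Cordero-Erausquin's proof of the logarithmic Sobolev inequality
\cite{CE02}.

Write $\pi=e^{-\Psi}$ and $k=\Psi'\ge0$. Then $\Psi$ is convex and
$\nu=xk\pi$. The function $\hat\pi$ is Lipschitz and nonincreasing. It
is positive on some bounded interval $[0,L)$ and zero beyond it, and
all integrals below are over $(0,L)$. Let $E$ denote the integral on
the left of \eqref{half}. Integration by parts gives
\begin{equation}\label{ibp}
E=-\int x\Big(\hat\pi\log\frac{\hat\pi}\pi\Big)'
=\int\hat\nu\log\frac{\hat\pi}{\pi}+1-\int xk\hat\pi.
\end{equation}

Define $\Theta:[0,L)\to\R_+$ by
$\int_0^{\Theta(x)}\pi=\int_0^x\hat\pi$. Then
$\hat\pi=\pi(\Theta)\Theta'$, and by convexity
$$\log\frac{\hat\pi}{\pi}=\log\Theta'+\Psi(x)-\Psi(\Theta)
\le\log\Theta'+k\,(x-\Theta).$$
The functions $\Psi(\Theta)$, $\log\Theta'$ and $k\Theta$ are integrable
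against $\hat\pi$, because $\Psi\pi\in L_1(\R_+)$. By Fubini's theorem
and Jensen's inequality,
$$\int\hat\pi\log\Theta'
=\int\hat\nu(y)\,\frac1y\int_0^y\log\Theta'\,dx\,dy
\le\int\hat\nu\log\frac{\Theta}{x}.$$
Where $\hat\nu>0$, apply $\log z\le z-1$ to
$z=k\hat\pi\Theta/\hat\nu$. Since $k=\nu/(x\pi)$, we get
$$\hat\nu\log\frac\Theta x\le
\hat\nu\log\frac{\hat\nu}{\nu}-\hat\nu\log\frac{\hat\pi}{\pi}
-\hat\nu+k\hat\pi\Theta.$$
This also holds where $\hat\nu=0$. When we combine the last three
inequalities, the terms containing $\Theta$ cancel and leave
$$E\le\int\hat\nu\log\frac{\hat\nu}{\nu}
-\int\hat\nu\log\frac{\hat\pi}{\pi}-1+\int xk\hat\pi.$$
Adding \eqref{ibp} proves \eqref{half}.

\subsection{The Entropy Production}

Let $\delta=\la qh,\nu\ra$. Since $0<q<1$, we have $0\le\delta\le B$.
From \eqref{r} and $\la h,p\ra=1$ we obtain
\begin{equation}\label{delta}
\int r\pi h=1-\delta,\qquad\int rw=B-\delta.
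\end{equation}
If $B=0$, the first identity gives $1\le2A$, and so $D(h,V)\le0$.

Let $B>0$ and $v=w/\pi$. Inequality \eqref{half} reads
$2\int w\log v-\int\nu h\log h\le B\log B$. Hence
$$D(h,V)\le V(1+B-2A)+B\log B+2\int w\log(h/v).$$
For every $a>0$ we have the pointwise bound
$$w\log(h/v)\le a\pi h-(1+\log a)w.$$
Write $2=r+(2-r)$, where both parts are nonnegative. Take $a=B$ in the
first part and $a=V$ in the second. By \eqref{delta},
\begin{align*}
2\int w\log(h/v)\le{}&B(1-\delta)-(B-\delta)(1+\log B)\\
&+V(2A-1+\delta)-(B+\delta)(1+\log V).
\end{align*}
Collecting terms, we arrive at
\begin{equation}\label{D}
D(h,V)\le(B+\delta)g(V)-\delta g(B)\le2Bg(V).
\end{equation}

\subsection{The Variance of $\phi$}

By truncation and dominated convergence, $D(h,1)\le0$ also holds for
$h=1+\epsilon\zeta$, where $\zeta$ is bounded, $\la\zeta,p\ra=0$ and
$\epsilon$ is small. Note that $2\int w\log h=\la hK(\log h),\nu\ra$.
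The terms of order $\epsilon$ in $D(h,1)$ cancel, and those of order
$\epsilon^2$ give
$$\la K(\zeta^2)-2\zeta K\zeta+\zeta^2,\nu\ra\ge0.$$
Another truncation extends this to $\zeta=x-\phi$, which has mean zero.
The left side equals $\la\cL(\zeta^2)-2\zeta\cL\zeta,p\ra$. Using
\eqref{weak} and $\cL\zeta=1-\phi$, we get
$$0\le\la\zeta^2+2\zeta(\phi-1),p\ra
=\la(x-1)^2,p\ra-\la(\phi-1)^2,p\ra.$$

\subsection{Summary}

Together with \eqref{var}, this proves the following.

\begin{theorem}\label{static}
For every $V>0$ and every bounded $h\ge0$ with bounded support and
$\la h,p\ra=1$,
$$D(h,V)\le2g(V)\la\beta,hp\ra.$$
Moreover, $\la(\phi-1)^2,p\ra<1/2$.
\end{theorem}

\section{The Non-Autonomous Evolution}

\subsection{Mild Solutions}

Let $V\ge0$ be a given continuous function, and consider
\begin{equation}\label{lin}
\partial_tu+V(t)\partial_xu+(1+\beta)u=Gu,\qquad u(t,0)=0,
\end{equation}
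where $Gu(x)=2\int_x^\infty\beta(y)u(y)\,dy/y$. The operator $G$ is
positive and bounded on each $L_1(0,L)$. For data with bounded support,
integration along characteristics and successive approximation
therefore give a unique solution $u(t)=\cU(t,s)u(s)$ with locally
uniformly bounded support. It is nonnegative if $u(s)$ is. For every
locally Lipschitz $\xi$ on $\R_+$ it satisfies
\begin{equation}\label{test}
\frac d{dt}\la\xi,u\ra=\la V\xi'-\xi+\beta(K\xi-\xi),u\ra.
\end{equation}
Taking $\xi=\phi+x$ and using \eqref{phi}, we find
$\|\cU(t,s)\|\le C\exp(C\int_s^tV)$. So $\cU(t,s)$ extends by density to
a positive, strongly continuous evolution operator on $X$.

Let $u(t)=\cU(t,0)u_0$ with $u_0\in X_+$, and put $Y=\la\phi,u\ra$.
Passing to the limit in \eqref{test} gives
\begin{equation}\label{mom}
\dot P=VU-P,\qquad\dot Y=(V-1)\la\phi',u\ra,\qquad
N(t):=e^tU(t)\ \mbox{ is nondecreasing}.
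\end{equation}

A {\em mild solution} of \eqref{pde} is a pair $(V,u)$ with
$u(t)=\cU(t,0)u_0$, $V(0)=V_0$ and $\dot V=\lambda-\gamma V-VU$. As in
\cite{EPW06}, the linear part is thus defined by approximation.

To find a solution, let $\hat V=\max\{V_0,\lambda/\gamma\}$. Given
$V\in C([0,T];[0,\hat V])$, compute $U$ from \eqref{lin} and solve the
monomer equation with this $U$. The result lies in the same set and has
a uniformly bounded derivative. This map is continuous. Indeed, for
data with bounded support the successive approximations depend
continuously on $V$ and converge uniformly in $V$, and the bound on
$\cU$ extends the continuity to all data. Schauder's theorem gives a
solution on $[0,T]$, and repetition gives a global one.

For $V\equiv1$, $p$ solves \eqref{lin}, so successive approximation
yields $\cU(t,0)p\le p$. As $Y$ is constant, $\cU(t,0)p=p$.

\subsection{Entropy for Regular Data}

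For the rest of this section assume $0<V\le\hat V$. Suppose that
$u(s)\neq0$ has bounded support and $0\le u(s)\le Cp$. On a compact
time interval, let the supports of $u(t)$ lie in $[0,L]$. Choose
$a\in(0,L)$ so small that
$$a\Lambda\le\min V,\qquad\mbox{where }\Lambda=2\beta(L)(1+\log(L/a)).$$
Then $e^{\Lambda t}\min\{x,a\}$ is a supersolution of \eqref{lin} on
$(0,L)$. Hence $u/p$ and $Gu$ are bounded, and $u$ is Lipschitz along
characteristics.

The function $F_\epsilon=(u+\epsilon p)\log(u/p+\epsilon)$ vanishes at
$x=0$. Its derivative along characteristics is
$$\big(1+\log(u/p+\epsilon)\big)\big(Gu-(1+\beta)u\big)
+Vp'\big(\epsilon\log(u/p+\epsilon)-u/p\big).$$
Integrate in $x$ and $t$, and let $\epsilon\downarrow0$. Monotone
convergence applies to the term $Gu\log(u/p+\epsilon)$, and dominated
convergence to all the others. Subtracting the derivative of $U\log U$
and writing $h=u/(Up)$, we obtain, in integrated form,
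$$\frac d{dt}H(u)+H(u)=-VU\int p'h+\int(Gu-\beta u)\log h=U\,D(h,V).$$
The last step uses $-p'=p+\nu-2\pi$ and $Gu=2Uw$. Theorem \ref{static}
now gives
\begin{equation}\label{ent}
e^tH(u(t))\le e^sH(u(s))+2\int_s^tg(V(t'))\,e^{t'}\la\beta,u(t')\ra\,dt'.
\end{equation}
Since $\dot N=e^t\la\beta,u\ra$, this is \eqref{key}.

\subsection{General Data}

An element of $X_+$ may have infinite entropy. We therefore split off a
part of the solution which decays and feeds the rest through regular
data. Let $u_0=u_1+z_0$ with $u_1,z_0\in X_+$ and $u_1/p$ bounded.
Assume first that $u_0$ has bounded support.

Fix $a>0$ with $\beta(3a)<1$, and put
$$R=\max\{3a,2\hat V\},\qquad c=\min\{1/2,\,1-\beta(3a)\}.$$
Let $z\ge0$ solve \eqref{lin} with initial value $z_0$ and with $G$
replaced by $(1-1_{(a,R)})G$. With $f=1_{(a,R)}Gz$ we have
\begin{equation}\label{duh}
u(t)=z(t)+\cU(t,0)u_1+\int_0^t\cU(t,s)f(s)\,ds.
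\end{equation}
For $\psi=\max\{x,R\}$, the analogue of \eqref{test} gives
$\frac d{dt}\la\psi,z\ra+\frac R4|f|_1=\la\chi,z\ra$, where
$$\chi(x)=\begin{cases}
-R+\beta(x)R,&x\le a,\\
-R+\beta(x)R(3a-x)/(2x),&a<x\le R,\\
V-x+\beta(x)R(3a-R)/(2x),&x>R.
\end{cases}$$
In each case $\chi\le-c\psi$. Therefore
\begin{equation}\label{z}
e^{ct}\|z(t)\|+\int_0^te^{cs}|f(s)|_1\,ds\le C\|z_0\|.
\end{equation}
The source $f$ is supported in $[a,R]$, where $p$ is bounded below.
Separating the parents in $(a,2a)$ from the longer ones, we get
$a|f|_\infty\le2\beta(2a)|z|_1+|f|_1$. Thus Section 4.2 applies to the
initial value $f(s)$, and
\begin{equation}\label{Hf}
H(f)\le|f|_1\log\frac{|f|_\infty}{|f|_1}+C|f|_1\le C(\|z\|+|f|_1).
\end{equation}

Let $|\xi|\le\Gamma(1+x)$ and $\la e^\xi,p\ra\le1$. Jensen's inequality
gives $\la\xi,\tilde u\ra\le H(\tilde u)$ for all $\tilde u\in X_+$,
where $H(0)=0$. Apply this and \eqref{ent} to $\cU(t,0)u_1$ and to each
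$\cU(t,s)f(s)$. By \eqref{duh}, the terms $\la\beta,\cdot\ra$ which
arise add up to at most $\la\beta,u\ra$. By \eqref{z} and \eqref{Hf},
the initial entropies and $z(t)$ contribute at most
$C(H(u_1)+\|z_0\|)e^{-ct}$. We obtain
\begin{equation}\label{gibbs}
\begin{split}
&\la\xi,u(t)\ra\le2S(t)+C\big(H(u_1)+\|z_0\|\big)e^{-ct},\\
&S(t):=e^{-t}\int_0^tg(V(s))\,dN(s).
\end{split}
\end{equation}

For general $u_0$, restrict $u_1$ and $z_0$ to $(0,n)$. By linearity and
\eqref{mom}, this can only decrease $S$. As $n\to\infty$, the solutions
converge in $X$ and $H(u_11_{(0,n)})\to H(u_1)$. So \eqref{gibbs}
remains valid.

Finally, suppose that $U$ and $P$ stay in a compact subset of
$(0,\infty)$. Let $\zeta$ be $(1+x)\sgn(u/U-p)$ minus its mean with
respect to $p$. Then $\la\zeta,u\ra=U\|u/U-p\|$, and
$\log\la e^{s\zeta},p\ra\le Cs^2$ for $|s|\le1$. Take
$\xi=s\zeta-\log\la e^{s\zeta},p\ra$, with $s$ a small fixed multiple of
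$\|u/U-p\|$. Then \eqref{gibbs} yields
\begin{equation}\label{pinsker}
\|u(t)/U(t)-p\|^2\le CS(t)+C\big(H(u_1)+\|z_0\|\big)e^{-ct}.
\end{equation}

\subsection{Summary}

\begin{theorem}\label{evol}
Let $V$ be continuous with $0<V\le\hat V$. Let
$u(t)=\cU(t,0)(u_1+z_0)$, where $u_1,z_0\in X_+$ and $u_1/p$ is
bounded. Then \eqref{gibbs} holds whenever $|\xi|\le\Gamma(1+x)$ and
$\la e^\xi,p\ra\le1$, with $c=c(\beta)>0$ and
$C=C(\beta,\hat V,\Gamma)$. While $U$ and $P$ stay in a compact subset
of $(0,\infty)$, \eqref{pinsker} holds with $C$ depending only on
$\beta$, $\hat V$ and this set.
\end{theorem}

\section{Convergence}

We now prove Theorem \ref{main}. Let $(V,u)$ be any mild solution.

\subsection{Bounds and Persistence}

We have $0<V(t)\le\hat V=\max\{V_0,\lambda/\gamma\}$ for $t>0$. Since
$(V+P)^{\displaystyle\cdot}=\lambda-\gamma V-P$, the mass $P$ is
bounded. By \eqref{phi} and \eqref{mom},
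$$\phi(0)U\le Y\le C(U+P),\qquad|\dot Y|\le|V-1|\,Y,\qquad
(V-1)\dot Y\ge0.$$

(a) {\em $U$ is bounded, and hence $\liminf V>0$.} Choose
$Y_1\ge Y(0)$ so large that $Y\ge Y_1$ implies $U\ge2\lambda$. On an
interval where $Y\ge Y_1$ we have $\dot V\le\lambda-2\lambda V$. After
a fixed time $T$ in such an interval, $V\le1$ and $Y$ no longer
increases. Thus $Y\le Y_1e^{\hat VT}$.

(b) {\em If $\lambda>\gamma$ and $u_0\ne0$, then $\inf Y>0$.} Choose
$0<Y_2\le Y(0)$ so small that $Y\le Y_2$ implies
$U\le(\lambda-\gamma)/2$. After a fixed time $T$ in an interval where
$Y\le Y_2$, we have $V\ge1$. Thus $Y\ge Y_2e^{-T}$.

(c) {\em If $\liminf Y>0$, then $\liminf U>0$ and $\liminf P>0$.} By
\eqref{mom},
$$P(t)\le e^{-T}\sup P+\hat VT\,U(t),\qquad t\ge T.$$
For large $T$, this and $Y\le C(U+P)$ give the claim for $U$. The claim
for $P$ follows from $\dot P=VU-P$ and (a).

(d) {\em If $\limsup V<1$, then $\|u(t)\|\to0$ exponentially.} By
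Theorem \ref{profile} there is $\mu_1\in(\beta(0),1)$ with
$\omega_*(\mu_1)>\limsup V$. Let $\phi_1$ be the corresponding solution
of \eqref{dual}. As for \eqref{mom}, we have
$$\frac d{dt}\la\phi_1,u\ra
=(V-\omega_*(\mu_1))\la\phi_1',u\ra-(1-\mu_1)\la\phi_1,u\ra.$$
So $U$ decays exponentially, and then so does $P$.

\subsection{The Disease-Free Case}

Let $\lambda\le\gamma$. Then
$V-1\le|V_0-\lambda/\gamma|e^{-\gamma t}$. Hence $Y$ has a limit, and
$$Y\le Y(0)\exp\big(|V_0-\lambda/\gamma|/\gamma\big).$$
This bound on $U\le Y/\phi(0)$, inserted in the equations for $P$ and
$V$, proves stability.

If $\lim Y>0$, then (c) gives $\liminf U>0$, and so $\limsup V<1$. This
contradicts (d). Thus $U\to0$, and consequently $P\to0$ and
$V\to\lambda/\gamma$. If $\lambda<\gamma$, (d) applies directly and
gives an exponential rate. This proves (i).

\subsection{Stability of the Disease Equilibrium}

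Let $U_*=\lambda-\gamma>0$ and $u_*=U_*p$. Then $(1,u_*)$ is an
equilibrium. Conversely, consider an equilibrium with $u\ne0$. From
$\dot Y=0$ and $\phi'>0$ we get $V=1$. Then $U=U_*$ and $S=0$, so
$u=u_*$ by \eqref{pinsker}. Persistence follows from (b) and (c).

To prove stability, let $d=|V_0-1|+\|u_0-u_*\|$. Suppose that
$|V-1|+\|u-u_*\|\le\eta$ on $[0,T]$, with $\eta$ small. The constants
$C$ below do not depend on $d$, $\eta$ or $T$. We use Theorem
\ref{evol} with $u_1=\min\{u_0,u_*\}$. Then $\|z_0\|\le d$ and
$$H(u_1)\le|u_1|_1\log(U_*/|u_1|_1)\le U_*-|u_1|_1\le d.$$

Put
$$v=V-1,\qquad y=Y-U_*,\qquad\theta=Y/U-1,\qquad Q=v^2+y^2+\theta^2,$$
and let $k_*=\la\phi',u_*\ra>0$. Since $U-U_*=y-U\theta$, we have
\begin{equation}\label{vy}
\dot v=-\lambda v-y+U_*\theta+O(\eta\sqrt Q),\qquad
\dot y=k_*v+O(\eta\sqrt Q).
\end{equation}

We first control $\theta$ by $v$. In \eqref{gibbs} take
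$\xi=s(\phi-1)-\log\la e^{s(\phi-1)},p\ra$ with $s=2\theta(t)$. By
Theorem \ref{static}, the logarithm is at most $s^2/4+C|s|^3$. Hence
$$(1-C\eta)\theta^2\le2S/U+Cde^{-ct}.$$
In the definition of $S$, write $N(s)=e^sU_*+e^s(U(s)-U_*)$ and
integrate the second part by parts. Since $2g(V)\le(1+C\eta)v^2$ and
$|g'(V)\dot v|\le CQ$, this gives
$$\theta(t)^2\le\int_0^te^{s-t}v(s)^2ds
+C\eta\Big(Q(t)+\int_0^te^{s-t}Q(s)\,ds\Big)+Cde^{-ct}.$$
Write $[F]=\int_0^Te^{\epsilon t}F(t)\,dt$, where
$0<\epsilon\le c/2$. It follows that
\begin{equation}\label{iqc}
[\theta^2]\le[v^2]+C(\epsilon+\eta)[Q]+Cd.
\end{equation}
In particular, $[Q]\le3[v^2+y^2]+Cd$ for small $\epsilon$ and $\eta$.

Now let $\mathcal E=(k_*v^2+y^2)/2+\alpha vy$. Fix $\alpha>0$ so small
that $\mathcal E$ is positive definite and
$\alpha(k_*+\lambda^2)\le k_*\gamma/4$. From \eqref{vy},
$\lambda=U_*+\gamma$ and Young's inequality,
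$$\dot{\mathcal E}\le
k_*\Big(\frac{U_*}2+\frac\gamma4\Big)(\theta^2-v^2)
-\frac{k_*\gamma}2v^2-\frac\alpha2y^2+C\eta Q.$$
Multiply by $e^{\epsilon t}$, integrate and use \eqref{iqc}. For small
$\epsilon$ and $\eta$ we get
$$e^{\epsilon T}\mathcal E(T)\le Cd-\frac{k_*\gamma}2[v^2]
-\frac\alpha2[y^2]+C(\epsilon+\eta)[Q]\le Cd.$$
The same argument applies on every shorter interval. So
$v^2+y^2\le Cde^{-\epsilon t}$ on $[0,T]$.

Since $N$ is nondecreasing and $N(s)\le Ce^s$, integration by parts now
gives
$$S(t)\le Cd\,e^{-t}\int_0^te^{-\epsilon s}dN(s)\le Cde^{-\epsilon t}.$$
By \eqref{pinsker}, the same bound holds for $\|u/U-p\|^2$. It then
holds for $\theta^2$ and for $(U-U_*)^2$. Thus
$$|V-1|+\|u-u_*\|\le C\sqrt d\,e^{-\epsilon t/2}\quad\mbox{on }[0,T].$$
If $d$ is small, the right side is below $\eta/2$. By continuity the
estimate holds for all $t\ge0$, which proves (ii).

\subsection{Global Stability}

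Let $\lambda>\gamma\ge1$ and $u_0\neq0$. By Section 5.1, after a shift
of time, $V$, $U$, $P$ and $m=P/U$ stay in a compact subset of
$(0,\infty)$. Let
$$\bar g=\limsup_{t\to\infty}g(V(t))<\infty.$$
Since $S/U=N(t)^{-1}\int_0^tg(V)\,dN$ and $N(t)\to\infty$, we have
$\limsup S/U\le\bar g$.

Use \eqref{gibbs} with $u_1=0$ and $\xi=sx-\log M(s)$, where
$s=2-2/m(t)$. This gives $I(m)\le2S/U+Ce^{-ct}$. By Theorem
\ref{profile}, there is $\kappa<1$ such that
\begin{equation}\label{gain}
\limsup_{t\to\infty}g(m(t))\le\kappa\bar g.
\end{equation}

Define $\tilde V$ by $\dot{\tilde V}=V-\tilde V$, $\tilde V(0)=V(0)$.
It is an average of past values of $V$, so
$\limsup g(\tilde V)\le\bar g$ by convexity. The function
$$E=\lambda-V-P-(\gamma-1)\tilde V$$
satisfies $\dot E=-E$, and the monomer equation takes the form
$$\dot V=(\gamma-1)(\tilde V-V)+U(m-V)+E.$$
Since $\gamma\ge1$ and $g$ is convex, this implies
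$$\frac d{dt}g(V)\le(\gamma-1)\big(g(\tilde V)-g(V)\big)
+U\big(g(m)-g(V)\big)+Ce^{-t}.$$
As $g(V)$ is bounded and $C^1$, there are times $t_n\to\infty$ along
which it tends to $\bar g$ and its derivative tends to $0$. Using
\eqref{gain} along these times, we find
$0\le-(1-\kappa)\bar g\inf U$. Hence $\bar g=0$.

Therefore $V$, $\tilde V$ and $m$ tend to $1$, and $S\to0$. Since
$E\to0$, both $P$ and $U=P/m$ tend to $\lambda-\gamma$. Now
\eqref{pinsker} shows that $u(t)\to u_*$ in $X$. Stability and the
exponential rate follow from (ii). This proves (iii), and with it
Theorem \ref{main}.

\end{document}
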